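\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^1}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\sg}{\sigma}
\newcommand{\G}{\mathcal G}
\newcommand{\ov}{\overline}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title[Recovering a potential from vortex dipoles]{Recovering a background potential\\ from vortex dipoles of one size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the recovery of the background potential of a Gross--Pitaevskii equation from the scattering of vortex dipoles of a single size. Lai, Shankar, Spirn and Uhlmann proved uniqueness for potentials that are small in $C^8$. We prove uniqueness and Lipschitz stability for $C^{1,1}$ potentials under a scale-invariant bound on the Hessian. Examples show that smallness cannot be omitted, and that the bound is sharp up to a constant for wide dipoles. For narrow dipoles we replace smallness by a geometric condition. A smooth potential of any amplitude, whose associated conformal metric is simple, is determined within any compact subset of $C^2$ by dipoles of any one sufficiently small size.
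\end{abstract}

\maketitle

\section{Introduction}

We ask to what extent an inhomogeneous Bose--Einstein condensate can be imaged by sending vortex dipoles through it. The underlying model is the Gross--Pitaevskii equation
\[
i\p_t u=\Delta u+\frac1{\epsilon^2}\Big(1+\frac{Q(x)}{|\log\epsilon|}-|u|^2\Big)u
\]
on $\R^2$, where $Q$ is the background potential. At this strength of the inhomogeneity, a vortex feels the background and the other vortices at the same order. Kurzke, Marzuola and Spirn \cite{KMS} proved that the vortices obey a Hamiltonian system as $\epsilon\to0$. A dipole is a pair of vortices $a_\pm$ of degrees $\pm1$. In the normalization of \cite{LSSU}, it moves according to
\begin{equation}\label{ode}
\dot a_\pm=\frac1\pi\,\frac{(a_+-a_-)^\perp}{|a_+-a_-|^2}\pm\nabla^\perp Q(a_\pm),
\qquad (u_1,u_2)^\perp=(u_2,-u_1).
\end{equation}

The inverse problem for \eqref{ode} was posed by Lai, Shankar, Spirn and Uhlmann \cite{LSSU}. They showed that dipoles of one fixed size distinguish any two potentials that are constant outside a bounded set and have gradients small in $C^7$. Lai and Zhou \cite{LZ} replaced smallness by real-analyticity. They launch dipoles of a continuum of sizes, recover the Taylor series of $Q$ at a convex boundary point, and continue analytically. We know of no earlier uniqueness theorem for potentials that are neither small nor analytic.

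\subsection{Setup of the dipole problem}
Put $q=\pi Q$, $Ju=-u^\perp$ and $K(\xi)=\xi/|\xi|^2$. Given $\sg>0$, we introduce the center $x$, the momentum $\xi$ and a new time $s$ by
\[
a_\pm=x\pm\sg J\xi,\qquad t=2\pi\sg s .
\]
A prime denotes $\p_s$. Then \eqref{ode} becomes
\begin{equation}\label{sys}
x'=K(\xi)-\sg J\big(\nabla q(a_+)-\nabla q(a_-)\big),\qquad
\xi'=-\nabla q(a_+)-\nabla q(a_-),
\end{equation}
and the individual vortices satisfy
\begin{equation}\label{apm}
a_\pm'=K(\xi)\mp2\sg J\nabla q(a_\pm).
\end{equation}
The system \eqref{sys} for $Z=(x,\xi)$ has the Hamiltonian
\[
H(x,\xi)=\log|\xi|+q(x+\sg J\xi)+q(x-\sg J\xi).
\]
We always work on the level $H=0$. When $q$ vanishes at both vortices, this says that they are $2\sg$ apart, and we call $\sg$ the \emph{size} of the dipole. All our potentials are $C^{1,1}$ and compactly supported. Thus $|\xi|$ is bounded above and below on $\{H=0\}$, and trajectories exist for all time.

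The system \eqref{sys} also makes sense for $\sg=0$. On $\{H=0\}$ it is then the unit speed geodesic flow of the metric
\[
g_Q=e^{-4\pi Q}|dx|^2 .
\]
That narrow dipoles on a surface follow geodesics is a known principle, due to Kimura \cite{Ki}; see also \cite{BK}.

\section{An inverse problem: the main results}

Let $\Omega$ be a bounded open set, contained in the disc $B_R$ of radius $R$ about the origin. Suppose first that the potential is constant outside $\Omega$; we may take the constant to be zero. For $\theta\in\Sp$ and $\alpha\in\R$, put $e=(\cos\theta,\sin\theta)$ and $n=Je$, and launch the dipole with
\begin{equation}\label{launch}
x(-3R)=\alpha n-3Re,\qquad \xi(-3R)=e .
\end{equation}
Two potentials have \emph{the same scattering data at size $\sg$} if their trajectories with the same $(\theta,\alpha)$ coincide for all large $s$ whenever one of the two dipoles leaves $B_R$ for good. The hypothesis of \cite[Theorem 2]{LSSU}, equality of the exit times and exit states, implies this with $\sg=1$. We write $\mathcal S(\theta,\alpha)=Z(3R)$, and we mark with a tilde all objects that belong to a second potential $\tilde Q$.

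\begin{theorem}\label{thm1}
There is an absolute constant $\e_0>0$ with the following property. Let $R,\sg>0$, and let $Q,\tilde Q\in C^{1,1}(\R^2)$ vanish outside $B_R$ and satisfy
\begin{equation}\label{small}
R(R+\sg)\max\big\{\|\nabla^2Q\|_{L^\infty},\|\nabla^2\tilde Q\|_{L^\infty}\big\}\le\e_0 .
\end{equation}
Then every dipole has left $B_R$ for good by the time $3R$, and
\begin{equation}\label{stab}
\|Q-\tilde Q\|_{L^2(\R^2)}\le C(R,\sg)\,\|\mathcal S-\tilde{\mathcal S}\|_{L^2(\Sp\times\R)} .
\end{equation}
In particular, if the scattering data at size $\sg$ are the same, then $Q=\tilde Q$.
\end{theorem}

This contains \cite[Theorem 2]{LSSU}. The regularity $C^{1,1}$ is exactly what makes the right side of \eqref{ode} locally Lipschitz. One would like to drop the smallness assumption altogether. The next result shows that this is impossible, even if all sizes above a given one are used.

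\begin{theorem}\label{thm2}
Let $0<r<R$ and $\sg_*>0$. Let $Q\in C_c^\infty(B_R)$ be radial and nonpositive, with
\[
\pi Q<-\log(1+R/\sg_*)\quad\text{on }\ov B_r .
\]
Then for every $\varphi\in C_c^\infty(B_r)$, the potentials $Q$ and $Q+\varphi$ have the same scattering data at every size $\sg\ge\sg_*$.
\end{theorem}

For example, let $\chi\ge0$ be a fixed radial cutoff in $B_1$ that equals one on $B_{1/2}$. Take $\pi Q=-2\log(1+R/\sg)\chi(x/R)$ and $\varphi$ small. The left side of \eqref{small} is then at most $C(1+\sg/R)\log(1+R/\sg)$. So Theorem \ref{thm1} is sharp up to the value of $\e_0$ when $\sg\ge R$, and up to a logarithm when $\sg<R$. Letting $R\to0$ gives examples in any domain with arbitrarily small $C^{0,\kappa}$ norm, for any $\kappa<1$.

Strong potentials therefore call for narrow dipoles. In this regime the potential need not be constant outside $\Omega$. Let $M$ be a compact domain with smooth boundary whose interior contains $\ov\Omega$. For small $\sg$, each point $x_0\in\p M$ and each inward direction determine a unique $\xi_0$ in that direction with $H(x_0,\xi_0)=0$. The \emph{lens data at size $\sg$} assign to this initial state the first time at which the center returns to $\p M$, together with the state at that time. Recall that $(M,g)$ is \emph{simple} if $\p M$ is strictly convex and there are no trapped geodesics and no conjugate points.

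\begin{theorem}\label{thm3}
Let $Q\in C_c^\infty(\R^2)$, and suppose that $(M,g_Q)$ is simple. Let $\mathcal K$ be a set of potentials that equal $Q$ outside $\Omega$, and suppose that $\mathcal K$ is compact in $C^2(M)$. Then there is $\sg_0>0$ such that, if $\tilde Q\in\mathcal K$ has the same lens data as $Q$ at one size $\sg\in(0,\sg_0)$, then $\tilde Q=Q$.
\end{theorem}

Neither potential is assumed to be small or analytic, and no geometric condition is placed on $\tilde Q$. Any a priori bound in $C^{2,\kappa}$ defines an admissible set $\mathcal K$. Taking $\mathcal K=\{\tilde Q\}$, we obtain a statement with no a priori bound.

\begin{corollary}
If $Q$ is as in Theorem \ref{thm3}, then its lens data at any sequence of sizes tending to zero determine it among all $C^2$ potentials with the same values outside $\Omega$.
\end{corollary}

The Gauss curvature of $g_Q$ is $2\pi e^{4\pi Q}\Delta Q$. Hence Theorem \ref{thm3} applies, on any disc about the origin, to a harmonic trap $Q=-\lambda_1x_1^2-\lambda_2x_2^2$ of any strength, cut off away from $M$. It also applies to smooth $C^2$-small perturbations of such a trap.

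If $Q$ vanishes outside $\Omega$, then $M$ is convex, and for small $\sg$ a dipole whose center is not in the interior of $M$ moves on a straight line. The scattering data then determine the lens data, so Theorem \ref{thm3} applies to the measurements of \cite{LSSU}. The restriction $\sg<\sg_0$ is needed. Indeed, the example after Theorem \ref{thm2} tends to zero in $C^\infty$ as $\sg\to\infty$, so its metric is simple on $\ov B_{2R}$ for large $\sg$.

We do not know whether dipoles of all sizes determine every smooth potential whose metric is not simple. In particular, Theorem \ref{thm3} does not contain the theorem of \cite{LZ} on analytic potentials, which does not require simplicity.

\subsection{Methodology and relationship to the rigidity problem}
For general homogeneous Hamiltonians, lens data determine the Hamiltonian only up to a canonical transformation \cite{ES}, so one expects the special form of $H$ to be essential. As in \cite{LSSU,LZ}, we compare the two flows by exact identities of the kind introduced by Stefanov and Uhlmann \cite{SU}. The difference $f=q-\tilde q$ enters through the sum of two ray transforms, one for each vortex, and the two can cancel. At $Q=0$ the sum multiplies $\hat f(\eta)$ by $\cos(\sg|\eta|)$; see \cite[Section 4]{LSSU}.

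Our starting point is that the action minus the travel time, divided by $\sg$, is determined by the data. This quantity gives the \emph{difference} of the two transforms, with errors that are uniform in $\sg$. For weak potentials, the sum and the difference separate the two vortices. We then adapt Mukhometov's energy identity \cite{Mu} to bound incomplete ray integrals by complete ones. No oscillatory integrals are needed, which accounts for the gain in regularity.

For strong potentials, the sum and the difference carry different weights and cannot be separated pointwise. We take their inner product instead, and apply G\aa rding's inequality to normal operators of the type studied by Frigyik, Stefanov and Uhlmann \cite{FSU}. The passage from local to global uniqueness uses the conformal rigidity of simple metrics \cite{Mu}, in the form of Croke's argument \cite{Cr}.

Section \ref{sec:id} contains the identities, and section \ref{sec:lin} the linear estimates. Theorems \ref{thm1}, \ref{thm2} and \ref{thm3} are proved in sections \ref{sec:weak}, \ref{sec:non} and \ref{sec:strong}, respectively.

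\section{The key identities}\label{sec:id}

For a trajectory $Z(s)$, $s_0\le s\le T$, of \eqref{sys}, define
\[
\G=\int_{s_0}^TG_q(Z)\,ds,\qquad
G_q(x,\xi)=J\xi\cdot\big(\nabla q(x+\sg J\xi)-\nabla q(x-\sg J\xi)\big).
\]

\begin{lemma}\label{action}
Consider a family of trajectories on $\{H=0\}$ whose initial state $(x^{\rm in},\xi^{\rm in})$ and final time $T$ depend smoothly on a real parameter $\lambda$. Let $(x^{\rm out},\xi^{\rm out})$ be the final state. Then $\G$ is locally Lipschitz in $\lambda$, and
\[
\p_\lambda(T+\sg\G)=\xi^{\rm out}\cdot\p_\lambda x^{\rm out}-\xi^{\rm in}\cdot\p_\lambda x^{\rm in}
\quad\text{almost everywhere}.
\]
\end{lemma}

\begin{proof}
By \eqref{sys}, $\xi\cdot x'=1+\sg G_q(Z)$. Thus $T-s_0+\sg\G$ is the action $\int\xi\cdot x'\,ds$, and the claim is the classical formula for its first variation. Indeed, $Z$ and $Z'$ are locally Lipschitz in $(s,\lambda)$, and almost everywhere
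\[
\p_\lambda(\xi\cdot x')-\p_s(\xi\cdot\p_\lambda x)=\p_\lambda\xi\cdot x'-\xi'\cdot\p_\lambda x=\p_\lambda H(Z)=0 .
\]
Integration over $s_0\le s\le T(\lambda)$ gives the result.
\end{proof}

Now let $Z$ and $\tilde Z$ be trajectories for $q$ and $\tilde q$ with the same state at time $s_0$. We put $f=q-\tilde q$ and
\[
V_\pm(s)=\int_{s_0}^s\nabla f(a_\pm),\qquad N=\int_{s_0}^T\big(|V_+|+|V_-|\big)\,ds,
\]
\[
\zeta=\xi-\tilde\xi,\qquad y_\pm=a_\pm-\tilde a_\pm,\qquad E_\pm=\nabla\tilde q(a_\pm)-\nabla\tilde q(\tilde a_\pm).
\]
Since $\nabla q(a_\pm)-\nabla\tilde q(\tilde a_\pm)=V_\pm'+E_\pm$, subtraction of the equations for the two trajectories gives
\begin{align}
\zeta&=-V_+-V_--\int_{s_0}^s(E_++E_-),\label{id1}\\
y_\pm&=\int_{s_0}^s\big(K(\xi)-K(\tilde\xi)\big)\mp2\sg J\Big(V_\pm+\int_{s_0}^sE_\pm\Big),\label{id2}\\
\G-\tilde\G&=\int_{s_0}^TJ\xi\cdot(V_+-V_-)'\,ds+\int_{s_0}^T\big(G_{\tilde q}(Z)-G_{\tilde q}(\tilde Z)\big)\,ds.\label{id3}
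\end{align}

\section{The linearized case}\label{sec:lin}

In this section we study ray transforms of gradients over a fixed family of curves. A norm without a subscript is the $L^2$ norm in all the variables on which the function depends.

\subsection{Nearly straight curves}

\begin{lemma}\label{energy}
There are absolute constants $\e_1,C>0$ such that the following holds. Let
\[
c(s,\theta,\beta)=se+\beta n+r(s,\theta,\beta),\qquad |s|,|\beta|\le3,\quad\theta\in\Sp,
\]
where $r$ and $r'$ have $W^{1,\infty}$ norm at most $\e\le\e_1$. Let $f\in C^1(\R^2)$ vanish outside $B_1$, and put $V(s,\theta,\beta)=\int_{-3}^s\nabla f(c)$. Then
\[
\|f\|+\|V\|\le C\,\|V(3,\cdot,\cdot)\| .
\]
\end{lemma}

\begin{proof}
Both sides are continuous under uniform convergence of $r$, $f$ and $\nabla f$. We contract the variables $(s,\beta)$ in $r$ slightly and mollify. In this way we may assume that $r$ and $f$ are smooth, with $f$ supported in $B_{9/8}$.

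Take $\e_1\le1/8$ and let $D=B_2$. Then $f(c)$ vanishes unless $|s|,|\beta|<5/4$, and in that case $c\in D$. For each $\theta$, the map $(s,\beta)\mapsto c$ is a diffeomorphism with Jacobian $1+O(\e)$ onto a set containing $\ov D$. On this set define $v(x,\theta)$ and $w(x,\theta)$ by
\[
v(c,\theta)=c',\qquad w(c,\theta)=\int_{-3}^sf(c).
\]
Then $v-e=O(\e)$ in $C^1$ with respect to $(x,\theta)$, and $v\cdot\nabla w=f$. Differentiating this equation in $x$ and in $\theta$, we find that along each curve
\[
(\nabla w)'=\nabla f-(D_xv)^T\nabla w,\qquad (\p_\theta w)'=-\p_\theta v\cdot\nabla w .
\]
Both $\nabla w$ and $\p_\theta w$ vanish at $s=-3$. With $L(\theta,\beta)=\int_{-3}^3|V|\,ds$, Gronwall's inequality gives
\begin{equation}\label{wV}
|\nabla w-V|\le C\e L,\qquad|\p_\theta w|\le CL .
\end{equation}

Write $u\wedge u^*=Ju\cdot u^*$, and put $b=v\wedge\nabla w$. In complex notation, $\nabla w=(f+ib)/\bar v$. Since $f$ does not depend on $\theta$,
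\[
\nabla w\wedge\p_\theta\nabla w=|\nabla w|^2\,\p_\theta\arg v+|v|^{-2}f\,\p_\theta b .
\]
We integrate in $\theta$, integrating the last term by parts. We have $\p_\theta\arg v=1+O(\e)$, $\p_\theta|v|^{-2}=O(\e)$ and $|fb|\le C|\nabla w|^2$. For small $\e$, Stokes' theorem therefore yields
\begin{equation}\label{muk}
\frac12\int_{\Sp}\int_D|\nabla w|^2\,dx\,d\theta
\le\int_{\Sp}\int_D\nabla w\wedge\p_\theta\nabla w\,dx\,d\theta
=-\int_{\Sp}\Big(\int_{\p D}\p_\theta w\;d_xw\Big)d\theta .
\end{equation}

Only the arc of $\p D$ on which $|\beta|\le5/4$ and $s\ge5/4$ contributes to the right side. There $V=V(3)$. Also $\p_s|c|^2=2s+O(\e)\ge2$ on this arc, so it is a graph over $\beta$ whose length element is at most $C\,d\beta$. By \eqref{wV} and \eqref{muk},
\begin{equation}\label{gradw}
\int_{\Sp}\int_D|\nabla w|^2\le C\iint L\big(|V(3)|+\e L\big)\,d\theta\,d\beta\le C\|V\|\big(\|V(3)\|+\e\|V\|\big).
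\end{equation}
Wherever $c\notin D$, the value of $V$ is $0$ or $V(3)$. Hence \eqref{wV} also gives
\[
\|V\|^2\le C\int_{\Sp}\int_D|\nabla w|^2+C\e^2\|V\|^2+C\|V(3)\|^2 .
\]
For small $\e$, the last two estimates imply $\|V\|\le C\|V(3)\|$. The bound on $f$ follows from \eqref{gradw} and $|f|\le2|\nabla w|$.
\end{proof}

\subsection{Curves close to the geodesics of a simple metric}\label{sec:simple}
Let $Q$ and $M$ be as in Theorem \ref{thm3}. We use the following standard facts about a simple surface; see \cite[Chapters 3, 4 and 8]{PSU}. Each exponential map is a diffeomorphism from its domain onto $M$, and geodesics minimize length in $M$. Moreover, the geodesic X-ray transform $I$ is injective on $L^2$ functions compactly supported in the interior. This is Mukhometov's theorem \cite{Mu} for smooth functions, and it extends to $L^2$ by the ellipticity of $I^*I$.

We label an initial state by $\gamma=(x_0,\vartheta)$, where $\vartheta$ is the counterclockwise angle from the inner normal at $x_0\in\p M$. Choose an open set $U\supset\ov\Omega$ whose closure lies in the interior of $M$. Choose $\vartheta_0<\pi/2$ so that the geodesics of $M$ with $|\vartheta|\ge\vartheta_0$ miss $\ov U$. Let $\Gamma=\p M\times[-\vartheta_0,\vartheta_0]$, with the product measure $d\gamma$.

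For $\gamma\in\Gamma$ and small real $\sg$, let $Z^\sg=(x^\sg,\xi^\sg)$ be the trajectory for $q$ launched at $s=0$, and let $T^\sg(\gamma)$ be its exit time. These are even in $\sg$. By transversality they are smooth in all variables, including $\sg$. Put $c^\sg=x^\sg+\sg J\xi^\sg$, so that $a_\pm=c^{\pm\sg}$. For small $\sg$, the point $c^\sg$ lies outside $\ov U$ if $|\vartheta|=\vartheta_0$, or if $s$ is within a fixed small distance of $0$ or $T^\sg$.

We introduce the weights and transforms
\[
W_1=\p_\vartheta x^0,\qquad W_2=J\xi^0,\qquad
I_i^\sg h(\gamma)=\int_0^{T^\sg}W_i\cdot\nabla h(c^\sg)\,ds,\quad i=1,2 .
\]
The Jacobi field $W_1$ is normal to the geodesic and vanishes only at $s=0$. It is therefore a positive multiple of $W_2$ for $0<s\le T^0$.

\begin{lemma}\label{garding}
There are $c_0,C>0$ such that, for all small $|\sg|$ and all $h\in C^1$ supported in $\ov\Omega$,
\begin{gather}
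\|I_1^\sg h\|^2+\|I_2^\sg h\|^2+\int_\Gamma\int_0^{T^\sg}\Big|\int_0^s\nabla h(c^\sg)\Big|^2ds\,d\gamma\le C\|h\|_{H^{1/2}}^2,\label{upper}\\
\langle I_1^\sg h,I_2^\sg h\rangle\ge c_0\|h\|_{H^{1/2}}^2-C\|h\|^2.\label{lower}
\end{gather}
Moreover, suppose that $\sg_j\to0$, that such functions $h_j$ converge to $h$ in $L^2$, and that $I_1^{\sg_j}h_j+I_1^{-\sg_j}h_j\to0$ in $L^2(\Gamma)$. Then $h=0$.
\end{lemma}

\begin{proof}
We follow the computation of the normal operator in \cite{FSU}, keeping track of $\sg$. Let $k(s,t,\gamma,\sg)$ be a $2\times2$ matrix function that is smooth on each of the closed sets $\{s\le t\}$ and $\{s\ge t\}$. Consider
\[
B^\sg(h)=\int_\Gamma\int_0^{T^\sg}\!\!\int_0^{T^\sg}\nabla h(c^\sg(s))^T\,k\,\nabla h(c^\sg(t))\,ds\,dt\,d\gamma .
\]
We may multiply $k$ by $\chi(c^\sg(s))\chi(c^\sg(t))$, where $\chi\in C_c^\infty(U)$ equals one near $\ov\Omega$.

We make two changes of variables. The first replaces $(s,\gamma)$ by the point $x=c^\sg(s)$ and the direction $\phi$ of $\p_sc^\sg(s)$. The second is made for fixed $x$, separately for $t\ge s$ and $t\le s$. It replaces $(|t-s|,\phi)$ by the polar coordinates $(\rho,\omega)\in[0,\infty)\times\Sp$ of $c^\sg(t)-x$. It is smooth up to $t=s$, because $c^\sg(t)-x$ is $t-s$ times a smooth vector that does not vanish near $t=s$.

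For $\sg=0$, both maps are embeddings of compact sets, and their images contain a neighborhood of the points allowed by the cutoffs. For the first map this holds because no geodesic is trapped. For the second it holds because $\exp_x$ is a diffeomorphism onto $M$. These properties persist under small $C^1$ perturbations. So they hold for small $\sg$, and the inverse maps are smooth in $\sg$. Writing $ds\,d\gamma=m^\sg\,dx\,d\phi$ with $m^\sg>0$, we arrive at
\[
B^\sg(h)=\int\nabla h(x)^T\int_{\Sp}\int_0^\infty A^\sg(x,\rho,\omega)\,\nabla h(x+\rho\omega)\,d\rho\,d\omega\,dx .
\]
Here $A^\sg$ is compactly supported and smooth in $(\sg,x,\rho,\omega)$, up to $\rho=0$.

The inner double integral is a pseudodifferential operator applied to $\nabla h$. Its symbol $\iint e^{i\rho\omega\cdot\eta}A^\sg\,d\rho\,d\omega$ lies in $S^{-1}_{1,0}$ and depends smoothly on $\sg$. Such an operator maps $H^{-1/2}$ to $H^{1/2}$, so
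\begin{equation}\label{Bsg}
|B^\sg(h)|\le C\|h\|_{H^{1/2}}^2,\qquad|B^\sg(h)-B^0(h)|\le C|\sg|\,\|h\|_{H^{1/2}}^2 .
\end{equation}
The choices $k=W_i(s)W_i(t)^T$ and $k=(T^\sg-\max\{s,t\})\,\mathrm{Id}$ give \eqref{upper}.

Next take $k=W_1(s)W_2(t)^T$, so that $B^\sg(h)=\langle I_1^\sg h,I_2^\sg h\rangle$. Then $B^0(h)=\langle Ph,h\rangle$ with $P$ of order one. For $x$ near $\ov\Omega$, the principal symbol of $P$ is
\[
\frac{2\pi}{|\eta|}\sum\frac{m^0}{|\p_sx^0|}\,(W_1\cdot\eta)(W_2\cdot\eta),
\]
where the sum is over the two oriented geodesics through $x$ that are orthogonal to $\eta$. On these geodesics $W_2$ is parallel to $\eta$, and $W_1$ is a positive multiple of $W_2$. The symbol is therefore positive. G\aa rding's inequality gives \eqref{lower} for $\sg=0$, and \eqref{Bsg} extends it to small $\sg$.

For the last claim, let $\psi\in C^\infty(\Gamma)$. The first change of variables gives
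\[
\langle I_1^\sg h_j,\psi\rangle=-\int h_j\,\operatorname{div}\Psi^\sg\,dx,\qquad
\Psi^\sg(x)=\int_{\Sp}\psi\,W_1\,m^\sg\,d\phi,
\]
and $\Psi^\sg(x)$ is smooth in $\sg$ and $x\in U$. The hypothesis thus implies $\int h\operatorname{div}\Psi^0\,dx=0$. For $u\in C_c^\infty(U)$ we have $I_1^0u=\p_\vartheta Iu$, and $Iu=0$ at $|\vartheta|=\vartheta_0$. Hence $\int u\operatorname{div}\Psi^0\,dx=\langle Iu,\p_\vartheta\psi\rangle$, and by density this holds for $u=h$. Every smooth function on $\Gamma$ has the form $\p_\vartheta\psi$, so $Ih=0$ on $\Gamma$. The remaining geodesics miss $\ov\Omega$. By the injectivity of $I$, $h=0$.
\end{proof}

\section{The recovery of a weak background potential}\label{sec:weak}

In this section we prove Theorem \ref{thm1}. Dividing $x$, $s$ and $\sg$ by $R$ preserves \eqref{sys} and \eqref{small}, so we assume that $R=1$. Let $\Lambda$ be the larger of the Lipschitz constants of $\nabla q$ and $\nabla\tilde q$, and put $\e=(1+\sg)\Lambda$. This is at most an absolute multiple of $\e_0$. Both gradients vanish outside $B_1$, so they are bounded by $\Lambda$. We use the notation of section \ref{sec:id} with $s_0=-3$ and $T=3$. Constants denoted by $C$ are absolute.

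\subsection{The paths of the vortices}
Fix a sign, and put $c=a_\pm$ and $\beta=\alpha\pm\sg$. By \eqref{sys}, \eqref{apm} and \eqref{launch},
\[
c'=K(\xi)\mp2\sg J\nabla q(c),\qquad\xi'=-\nabla q(c)-\nabla q(c\mp2\sg J\xi),
\]
with $c(-3)=\beta n-3e$ and $\xi(-3)=e$. The terms containing $q$ are bounded by $C\e$ and are $C\e$-Lipschitz in $(c,\xi)$. Hence, on $[-3,3]$,
\begin{equation}\label{straight}
|\xi-e|+|\xi'|+|a_\pm'-e|+|a_\pm''|\le C\e ,
\end{equation}
and the same holds for $\tilde q$. In particular, at $s=3$ both vortices lie in the half plane $\{x\cdot e>2\}$, and from then on they move away on straight lines. Equality of the scattering data therefore implies $\mathcal S=\tilde{\mathcal S}$, and it remains to prove \eqref{stab}.

By Gronwall's inequality, $(c,\xi)$ is $C$-Lipschitz in $(s,\theta,\beta)$ for $|s|,|\beta|\le3$. Inserting this into the equations shows, in turn, that $\xi-e$, $c'-e$ and $c-se-\beta n$ are $O(\e)$ in $W^{1,\infty}$. Thus Lemma \ref{energy} applies to each vortex. Since $V_\pm=0$ for $|\beta|>3$, we obtain
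\begin{equation}\label{fN}
\|f\|+\|N\|\le C\big(\|V_+(3)\|+\|V_-(3)\|\big).
\end{equation}

\subsection{Separation of the two vortices}
Fix $(\theta,\alpha)$, and let $\mathcal E=\int_{-3}^3(|E_+|+|E_-|)\,ds$. By \eqref{id1} and \eqref{id2},
\[
\int_{-3}^3|\zeta|\le C(N+\mathcal E),\qquad\int_{-3}^3|y_\pm|\le C(1+\sg)(N+\mathcal E).
\]
Since $|E_\pm|\le\Lambda|y_\pm|$, it follows that $\mathcal E\le C\e(N+\mathcal E)$. For small $\e$ we conclude that
\begin{equation}\label{errors}
\mathcal E\le C\e N,\qquad\int_{-3}^3|\zeta|\le CN .
\end{equation}

Let $u=\xi(3)$. This is a unit vector because $H=0$, and $a_\pm'(3)=u$. We now derive three estimates. First, \eqref{id1} and \eqref{errors} give
\begin{equation}\label{sum}
|V_+(3)+V_-(3)|\le|\zeta(3)|+C\e N .
\end{equation}
Second, we have
\[
G_{\tilde q}(Z)-G_{\tilde q}(\tilde Z)=J\xi\cdot(E_+-E_-)+J\zeta\cdot\big(\nabla\tilde q(\tilde a_+)-\nabla\tilde q(\tilde a_-)\big),
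\]
so the last integral in \eqref{id3} is at most $C\e N$ in absolute value. We integrate the other one by parts and use $|\xi'|\le C\e$. This gives
\begin{equation}\label{diff}
\big|Ju\cdot\big(V_+(3)-V_-(3)\big)\big|\le|\G-\tilde\G|+C\e N .
\end{equation}
Third, $f(a_\pm)$ vanishes at $s=-3$ and $s=3$. Therefore
\[
0=\int_{-3}^3a_\pm'\cdot V_\pm'\,ds=u\cdot V_\pm(3)-\int_{-3}^3a_\pm''\cdot V_\pm\,ds ,
\]
and \eqref{straight} gives $|u\cdot V_\pm(3)|\le C\e N$. Together with \eqref{sum} and \eqref{diff}, this controls both components of both vectors:
\[
|V_\pm(3)|\le|\zeta(3)|+|\G-\tilde\G|+C\e N .
\]
We insert this into \eqref{fN} and absorb $C\e\|N\|$, choosing $\e_0$ small. The result is
\begin{equation}\label{main}
\|f\|\le C\big(\|\zeta(3)\|+\|\G-\tilde\G\|\big).
\end{equation}

\medskip
\noindent\textit{Proof of Theorem \ref{thm1}.}
Write $y=x-\tilde x$. Lemma \ref{action} with $\lambda=\alpha$ gives, with all states evaluated at $s=3$,
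\[
\sg\,\p_\alpha(\G-\tilde\G)=\xi\cdot\p_\alpha x-\tilde\xi\cdot\p_\alpha\tilde x
=\p_\alpha(\tilde\xi\cdot y)+\zeta\cdot\p_\alpha x-y\cdot\p_\alpha\tilde\xi .
\]
The derivatives $\p_\alpha x$ and $\p_\alpha\tilde\xi$ are bounded in terms of $\sg$. For $|\alpha|>1+\sg$ the dipoles miss $B_1$, so $y$, $\zeta$ and $\G-\tilde\G$ vanish. Integration in $\alpha$ yields
\[
\|\G-\tilde\G\|\le C(\sg)\big(\|y(3)\|+\|\zeta(3)\|\big).
\]
With \eqref{main}, this proves \eqref{stab}. \qed

\section{Non-uniqueness for deep wells}\label{sec:non}

\noindent\textit{Proof of Theorem \ref{thm2}.}
Let $\sg\ge\sg_*$. We claim that, for the potential $Q$, no vortex of a dipole launched as in \eqref{launch} ever meets $\ov B_r$. These trajectories then also solve the equations for $Q+\varphi$, and the theorem follows.

If $|\alpha|>R+\sg$, the dipole moves on a straight line and misses $\ov B_R$. So let $|\alpha|\le R+\sg$. Since $q$ is radial, $a\cdot J\nabla q(a)=0$ for all $a$. By \eqref{apm},
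\[
\big(|a_+|^2-|a_-|^2\big)'=2(a_+-a_-)\cdot K(\xi)=0 .
\]
The initial value of $|a_+|^2-|a_-|^2$ is $4\sg\alpha$. Hence at all times
\begin{equation}\label{angmom}
\big||a_+|^2-|a_-|^2\big|\le4\sg(R+\sg).
\end{equation}

Suppose that one vortex lies in $\ov B_r$ at some time. Since $H=0$ and $q\le0$,
\[
|a_+-a_-|=2\sg e^{-q(a_+)-q(a_-)}>2\sg(1+R/\sg_*)\ge2(\sg+R).
\]
The other vortex then has modulus greater than $2\sg+R$. The left side of \eqref{angmom} therefore exceeds $(2\sg+R)^2-R^2=4\sg(R+\sg)$, a contradiction. \qed

\section{The recovery of a strong background potential}\label{sec:strong}

We prove Theorem \ref{thm3} by contradiction, using the notation of section \ref{sec:simple}. Suppose that $\sg_j\to0$, and that $Q_j\in\mathcal K$ differs from $Q$ but has the same lens data at size $\sg_j$. After passing to a subsequence, $Q_j\to Q_\infty$ in $C^2$.

\subsection{Identification of the limit}
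We show that $Q_\infty=Q$ by Croke's argument \cite{Cr}. We include it because $Q_\infty$ is only $C^2$ and may have trapped geodesics. Write $g=g_Q$ and $g_\infty=g_{Q_\infty}$, and define $\psi>0$ by $g=\psi^2g_\infty$.

The trajectories for $Q_j$ converge to geodesics of $g_\infty$. Hence the $g_\infty$-geodesic issued from $\gamma\in\Gamma$ stays in $M$ for $0\le s\le T^0(\gamma)$, and it ends at the same point as the $g$-geodesic. This is also true for the other inward directions, since those geodesics miss $\ov\Omega$. As $g$-geodesics are minimizing,
\begin{equation}\label{min}
T^0(\gamma)\le\int_0^{T^0(\gamma)}\psi\,ds ,
\end{equation}
where the integral is taken along the $g_\infty$-geodesic.

Let $\mu$ be the Liouville measure on the unit circle bundle $\Sigma$ of $(M,g_\infty)$. Let $\Sigma_0\subset\Sigma$ be the set swept out by these segments. Each point of $\Sigma_0$ is covered once, because a curve that stays in $M$ cannot cross $\p M$ inward at a positive time. The two metrics agree near $\p M$, so they induce the same flux measure $d\nu$ on the inward directions. By Santal\'o's formula for each metric,
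\[
\mu(\Sigma_0)=\int T^0\,d\nu=2\pi\operatorname{Area}_g(M)=\int_\Sigma\psi^2\,d\mu .
\]
Integrating \eqref{min} against $d\nu$ gives $\mu(\Sigma_0)\le\int_{\Sigma_0}\psi\,d\mu$. Consequently,
\[
\int_{\Sigma_0}(\psi-1)^2\,d\mu+\int_{\Sigma\setminus\Sigma_0}\psi^2\,d\mu=2\mu(\Sigma_0)-2\int_{\Sigma_0}\psi\,d\mu\le0 .
\]
Thus $\Sigma\setminus\Sigma_0$ is a null set and $\psi\equiv1$. We have shown that $Q_j\to Q$ in $C^2$.

\subsection{The sum and the difference of the transforms}
We apply section \ref{sec:id} with $\sg=\sg_j$, $\tilde q=\pi Q_j$, $s_0=0$ and $T=T^\sg(\gamma)$, for $\gamma\in\Gamma$. Then $Z=Z^\sg$, and $f=f_j$ is supported in $\ov\Omega$. The symbol $o(1)$ denotes a quantity that tends to zero as $j\to\infty$, uniformly in $s$ and $\gamma$.

Put $z=Z-\tilde Z$. By the equality of the lens data, $z(0)=z(T)=0$. From \eqref{id1}, \eqref{id2} and Gronwall's inequality,
\begin{equation}\label{zN}
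\int_0^T|z|\,ds\le CN .
\end{equation}
Also, $V_\pm$ is constant on a final interval of fixed length, so $|V_\pm(T)|\le CN$. Integration by parts then shows that, for every weight $W\in C^1[0,T]$,
\begin{equation}\label{WN}
\Big|\int_0^TW\cdot\nabla f(a_\pm)\,ds\Big|\le C\|W\|_{C^1}N .
\end{equation}

Let $A(s,\gamma)$ be the Jacobian matrix, along $Z^0$, of the vector field \eqref{sys} with potential $q$ and $\sg=0$. Both $Z$ and $\tilde Z$ tend to $Z^0$ uniformly, and $\tilde q\to q$ in $C^2$. Therefore
\[
z'=\big(A+o(1)\big)z-\Big(\sg J\big(\nabla f(a_+)-\nabla f(a_-)\big),\ \nabla f(a_+)+\nabla f(a_-)\Big).
\]
The field $Y=\p_\vartheta Z^0=(W_1,\p_\vartheta\xi^0)$ solves the linear Hamiltonian system $Y'=AY$. In the derivative of the symplectic product of $Y$ and $z$, the terms containing $A$ cancel, and we get
\begin{multline*}
\big(\p_\vartheta\xi^0\cdot(x-\tilde x)-W_1\cdot\zeta\big)'
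=W_1\cdot\big(\nabla f(a_+)+\nabla f(a_-)\big)\\
-\sg\,\p_\vartheta\xi^0\cdot J\big(\nabla f(a_+)-\nabla f(a_-)\big)+o(1)|z| .
\end{multline*}
We integrate over $[0,T]$ and use \eqref{zN} and \eqref{WN}. This gives
\begin{equation}\label{rel1}
|I_1^\sg f+I_1^{-\sg}f|\le o(1)\,N .
\end{equation}

Next, we apply Lemma \ref{action} with $\lambda=\vartheta$. Since $\sg\ne0$ and the lens data agree, $\G-\tilde\G$ does not depend on $\vartheta$. It vanishes at $\vartheta=\vartheta_0$, where the vortices miss $\ov\Omega$. Hence $\G=\tilde\G$ on $\Gamma$.

The first derivatives of $G_{\tilde q}$ tend to zero locally uniformly. Indeed, $\p_\xi G_{\tilde q}=O(\sg)$, while $\p_xG_{\tilde q}$ contains the factor $\nabla^2\tilde q(x+\sg J\xi)-\nabla^2\tilde q(x-\sg J\xi)$, which tends to zero because $\tilde q\to q$ in $C^2$. By \eqref{zN}, the last integral in \eqref{id3} is $o(1)N$. In the other integral, the weight $J\xi$ equals $W_2+O(\sg)$ in $C^1$. So \eqref{id3} and \eqref{WN} give
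\begin{equation}\label{rel2}
|I_2^\sg f-I_2^{-\sg}f|\le o(1)\,N .
\end{equation}

\medskip
\noindent\textit{Proof of Theorem \ref{thm3}.}
Put $h_j=f_j/\|f_j\|_{H^{1/2}}$, and let
\[
u_j^\pm=I_1^{\pm\sg_j}h_j,\qquad v_j^\pm=I_2^{\pm\sg_j}h_j .
\]
By \eqref{upper}, these functions are bounded in $L^2(\Gamma)$, and $\|N\|\le C\|f_j\|_{H^{1/2}}$. Thus \eqref{rel1} and \eqref{rel2} imply that $u_j^++u_j^-\to0$ and $v_j^+-v_j^-\to0$ in $L^2(\Gamma)$.

The functions $h_j$ are bounded in $H^{1/2}$ and supported in $\ov\Omega$, so a subsequence converges in $L^2$. By the last claim of Lemma \ref{garding}, its limit is zero. Along this subsequence, \eqref{lower} gives
\[
\langle u_j^+,v_j^+\rangle+\langle u_j^-,v_j^-\rangle\ge2c_0-2C\|h_j\|^2\longrightarrow2c_0>0 .
\]
On the other hand,
\[
\langle u_j^+,v_j^+\rangle+\langle u_j^-,v_j^-\rangle
=\langle u_j^++u_j^-,v_j^+\rangle-\langle u_j^-,v_j^+-v_j^-\rangle\longrightarrow0 .
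\]
This contradiction completes the proof. \qed

\end{document}
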